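# Triple-Q ground state of the reentrant superfluid in the honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the half-filled attractive Hubbard model on the honeycomb lattice in a Zeeman field $h$. Near $h=t$, a reentrant Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) phase has been found numerically with a single-plane-wave ansatz. We minimize the mean-field energy over all pairing fields, periodic or not, to leading order in the weak attraction $U$. We prove that every ground state in the reentrant region is a superposition of three waves at the $M$ points, each of amplitude $\Delta=16t\exp(-2\pi\sqrt{2t/|U|})$. No FF or LO state gains more than one third of its condensation energy. Order on the scale $\Delta$ ends abruptly at $|h-t|=\Delta/\sqrt2$. After a shift of the field, the same solution holds in full Hartree–Fock–Bogoliubov theory.

## I. Introduction

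A spin-imbalanced Fermi gas can remain paired if the pairs acquire a finite momentum [1]. Honeycomb optical lattices [2] are a promising setting for this effect. At half filling and zero field, the Dirac spectrum prevents weak-coupling superfluidity. Cichy and Ptok [3] found that pairing nevertheless appears near $h=t$, where both spin species reach a van Hove singularity. They minimized the mean-field energy numerically over single plane waves and concluded that this reentrant FFLO phase survives at arbitrarily weak attraction. Its true structure, energy scale and width were left open.

A particle–hole transformation [4] relates the problem to the repulsive model at van Hove filling, where triple-Q spin density waves are well known. Martin and Batista [5] proposed one for the triangular lattice, and Li [6] for the honeycomb lattice. Nandkishore, Chern and Chubukov [7] used the squared-logarithmic susceptibility and a Ginzburg–Landau expansion to show that three wave vectors are preferred to one. Unrestricted Hartree–Fock computations have since mapped the neighboring phases [8]. These works compare candidate states, expand near the critical temperature, or minimize numerically in finite cells.

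Rigorous results cover other situations. Bach, Lieb and Solovej [9] determined the unrestricted minimizers of the attractive model without a field, and of the bipartite repulsive model at half filling. Weak-coupling asymptotics are known for the square lattice, for the Néel gap and within a restricted family of states [10]. Lemm and Roos [11] proved a first-order transition in translation-invariant imbalanced BCS theory.

In this work we prove a lower bound on the energy of an arbitrary order-parameter field, and construct a state that attains it to leading order. This gives the amplitude with its prefactor, the condensation energy, the width of the reentrant region and the structure of all minimizers. To our knowledge, it is the first proof that triple-Q order is globally optimal in this model, for either sign of $U$.

Section II introduces the model and the energy functional. Section III states the results and proves them. Section IV contains the summary.

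## II. Model and technique

With $u=|U|$ and hopping $t=1$, the half-filled model is

$$
H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{H.c.})-h\sum_x(n_{x\uparrow}-n_{x\downarrow})-u\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).\tag{1}
$$

We use a torus of $N\times N$ cells with $N$ even. Energies, traces and sums over modes are taken per cell. The site average is $\langle f\rangle$, and $\|f\|^2=\langle|f|^2\rangle$. Momentum integrals and measures of sets are normalized to the Brillouin zone.

The limit $N\to\infty$ is taken first, and then $u\to0$. At fixed $u$, all momentum sums below are Riemann sums of bounded functions with jumps on finitely many analytic arcs. They converge uniformly in the transferred momentum, so we write them as integrals.

### A. Non-interacting state

Let $T$ be the hopping operator, $\boldsymbol\tau_{1,2,3}$ the bond vectors, and $(i,j,l)$ a cyclic triple. For a given direction $i$, take the bond $\boldsymbol\tau_i$ as the unit cell and use the coordinates

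$$
\theta=\tfrac12[\pi-k\cdot(\boldsymbol\tau_j-\boldsymbol\tau_l)],\qquad \varphi=-\tfrac32k\cdot\boldsymbol\tau_i .
$$

They are defined modulo $(\pi,\pi)$ and $(0,2\pi)$. We take $|\theta|\le\pi/2$, and the measure is $d\theta\,d\varphi/2\pi^2$. The bands are $\pm|g|$, where

$$
g=1+2se^{i\varphi},\qquad s=\sin\theta,\qquad v=\cos\varphi.\tag{2}
$$

We write $s_i,v_i$ when the direction matters. The upper-band energy, measured from the van Hove level, is $\xi=|g|-1$. A more convenient variable is

$$
\eta=\xi+\tfrac12\xi^2=2s(s+v)=4s_1s_2s_3 .\tag{3}
$$

The Fermi surface $\eta=0$ consists of three lines $s_i=0$, which cross pairwise at three saddle points. Line $i$ is nested by the vector $M_i\equiv-M_i$, which is the shift $\varphi\to\varphi+\pi$:

$$
\eta(k+M_i)=2s(s-v),\qquad \eta(k)+\eta(k+M_i)=4s^2 .\tag{4}
$$

The density of states per cell and spin, in either variable $\xi$ or $\eta$, is [12]

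$$
\rho(E)=\frac{3}{2\pi^2}\ln\frac1{|E|}+O(1).\tag{5}
$$

### B. Superconducting state

As in Ref. [3], we first decouple only the pairing channel, but we allow an arbitrary complex field $D_x$. Let $(-1)^x$ be the sublattice sign, and transform $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$. The grand potential becomes

$$
\Omega[m]=\frac{2\|m\|^2}{u}+2h+\min_{0\le\Gamma\le1}\operatorname{Tr}\,(T-h+V)\Gamma,\qquad V=m_x\cdot\boldsymbol\sigma ,\tag{6}
$$

with $m^1_x-im_x^2=-(-1)^xD_x$ and $m^3_x=0$. All our lower bounds also allow $m^3\neq0$. The normal state has $\Omega_N=\Omega[0]$.

Define the scales

$$
L=2\pi\sqrt{2/u},\qquad \Delta=16e^{-L},\qquad \mathcal E=\frac{L\Delta^2}{2\pi^2},\qquad R=e^{L^{2/3}}.\tag{7}
$$

The auxiliary number $R$ exceeds every power of $L$, but is smaller than every positive power of $1/\Delta$.

Let $\hat m_{A,B}(q)$ be the Fourier coefficients on the two sublattices. Put $|\hat m|^2=\frac12(|\hat m_A|^2+|\hat m_B|^2)$, so that $\sum_q|\hat m(q)|^2=\|m\|^2$. In the coordinates of direction $i$, write $q=M_i+(a_i,b_i)$ with $|a_i|\le\pi/2$ and $|b_i|\le\pi$. Define

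$$
\mathcal N_i=\{|a_i|\le\Delta R,\ |b_i|\le\sqrt\Delta R\},\qquad \mathcal N=\textstyle\bigcup_i\mathcal N_i .
$$

Let $\mathcal N^*$ be the union of the doubled rectangles, and $m_{\rm far}$ the part of $m$ with momenta outside $\mathcal N$.

On both sites of the $i$-bond in cell $r$, set $\nu_i=e^{iM_i\cdot r}=\pm1$ and

$$
\Psi_i(r)=\sum_{M_i+q\in\mathcal N_i}\tfrac12(\hat m_A+\hat m_B)(M_i+q)\,e^{iq\cdot r}.
$$

The envelopes $\Psi_i$ are real and slowly varying. They give an orthogonal decomposition

$$
m=\sum_i\nu_i\Psi_i+m^\perp,\qquad \|m\|^2=\sum_i\|\Psi_i\|^2+\|m^\perp\|^2 .\tag{8}
$$

For the pairing field this reads $D=\sum_i\zeta_i\psi_i+D^\perp$, with $|\psi_i|=|\Psi_i|$. The sign pattern $\zeta_i=(-1)^x\nu_i$ flips across bonds of direction $i$ and across no others.

## III. Analytical results and discussion

### A. Phase diagram

**Theorem.** *Fix a real $\lambda$ and let $h=1+\delta$ with $\delta=\lambda\Delta$. As $u\to0$, the following hold.*

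*(a) The minimum over all pairing fields is*

$$
\min\Omega-\Omega_N=-3\mathcal E\left[(\tfrac12-\lambda^2)_++o(1)\right].\tag{9}
$$

*(b) Let $D$ be any field whose energy is within $o(\mathcal E)$ of the minimum. If $\lambda^2<\frac12$, then*

$$
\|D^\perp\|=o(\Delta),\qquad \big\||\psi_i|-\Delta\big\|=o(\Delta)\quad(i=1,2,3).\tag{10}
$$

*If $\lambda^2>\frac12$, then $\|D\|=o(\Delta)$.*

*(c) Every field containing only the momenta $\pm Q$, for any $Q$ and any sublattice amplitudes, satisfies*

$$
\Omega-\Omega_N\ge-\mathcal E\left[(\tfrac12-\lambda^2)_++o(1)\right].\tag{11}
$$

*At $\lambda=0$ the plane wave $D=\Delta\zeta_1$ attains this bound.*

The theorem confirms reentrance at arbitrarily weak attraction, but the plane waves of Ref. [3] are not the ground state there. Each wave $\zeta_i$ gaps only one of the three Fermi lines, which accounts for the factor of three.

The half-width $\Delta/\sqrt2$ has the Chandrasekhar–Clogston form [13]. In one dimension a soliton lattice preempts this limit [14]. By (9), no texture does so here at leading order.

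There is also a polarization plateau. Equations (5) and (9) give

$$
\min\Omega=\Omega_N|_{h=1}-\delta/2-3\mathcal E[\max(\tfrac12,\lambda^2)+o(1)].
$$

The left side is concave in $h$, so the expansion can be differentiated for $\lambda^2\ne\frac12$:

$$
\langle n_\uparrow-n_\downarrow\rangle=\frac14+\frac{3L\Delta}{2\pi^2}\left[\lambda\,\mathbf 1_{\lambda^2>1/2}+o(1)\right].\tag{12}
$$

The proof of the theorem occupies Secs. III B–E.

### B. Density of states analysis

Fix $K\ge\max(10,4|\lambda|)$ and put $\Lambda=K\Delta$. The constants in $C$, $O(\cdot)$ and $\lesssim$ may depend on $K$ and $\lambda$, but not on $u$, $q$ or $m$. We let $K\to\infty$ at the end.

Write $\eta=\eta(k)$ and $\eta'=\eta(k+q)$. The phase space for transitions across the Fermi surface is

$$
A_q(\epsilon)=\big|\{k:\ \eta\eta'<0,\ |\eta|+|\eta'|\le\epsilon\}\big|.
$$

We write $A_M$ when $q=M_i$.

**Lemma 1.**

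*(i) For $0<\epsilon\le2$, $\ A_M'(\epsilon)=\frac1{2\pi^2}\ln\frac{16}\epsilon+O(\epsilon)$.*

*(ii) For all $q$ and $0<\epsilon\le1$,*

$$
A_q(\epsilon)\le\frac{\epsilon}{\pi^2}\max_i\ln_+\frac{\min(1,\epsilon/|a_i|)}{\max(|b_i|,\sqrt\epsilon)}+C\epsilon\le\frac{\epsilon}{2\pi^2}\ln\frac1\epsilon+C\epsilon .
$$

*(iii) For $q\in\mathcal N^*$ and $\epsilon\ge\Delta$, the set where $|\eta|,|\eta'|\le\epsilon$ and $|\eta+\eta'|>\epsilon/R$ has measure $O(\epsilon\ln R)$.*

*(iv) For $q\in\mathcal N$ and $\Delta R^4\le\epsilon\le1$, $\ A_q(\epsilon)\le A_M(\epsilon)+C\epsilon L/R$.*

*Proof.* (i) By (4), the conditions are $|s|<|v|$ and $4|sv|\le\epsilon$. Put $|v|=\sin\alpha$ and $\sin^2\alpha_0=\epsilon/4$. Then

$$
A_M'(\epsilon)=\frac1{\pi^2}\int_{\alpha_0}^{\pi/2}\frac{d\alpha}{\sqrt{\sin^2\alpha-\epsilon^2/16}}=\frac1{\pi^2}\ln\cot\frac{\alpha_0}2+O(\epsilon),
$$

which is the claim.

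(ii) We may assume that $\epsilon$ is small. Discard those $k$ for which $k$ or $k+q$ lies within $C_0\sqrt\epsilon$ of a saddle point. They have measure $O(\epsilon)$.

Attach any other point with $|\eta|\le\epsilon$ to the line with the smallest $|s_i|$. Then $|s+v|=2|s_js_l|$ is comparable to the distance from the nearest saddle. For large $C_0$, Eq. (3) gives

$$
|v|\gtrsim C_0\sqrt\epsilon,\qquad|\theta|\lesssim\epsilon/|v|,\qquad\eta=2\theta v\,[1+O(\epsilon/v^2)].
$$

If $k$ and $k+q$ belong to different lines, two independent coordinates of $k$ are confined to intervals of length $O(\sqrt\epsilon)$. This contributes $O(\epsilon)$.

Suppose that both belong to line $i$. Put $v'=-\cos(\varphi+b)$ and $v_-=\min(|v|,|v'|)$. The numbers $\theta v$ and $(\theta+a)v'$ have opposite signs, and

$$
2|\theta v|+2|(\theta+a)v'|\le\epsilon'=\epsilon[1+O(\epsilon/v_-^2)].
$$

In particular, $v_-|a|\lesssim\epsilon$.

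If $vv'>0$, then $\theta$ lies between $0$ and $-a$, while $\varphi$ lies in a set of length $O(\epsilon/|a|)$. This contributes $O(\epsilon)$.

If $vv'<0$, then $\theta$ and $\theta+a$ have the same sign, so $\theta$ lies in an interval of length $\epsilon'/(|v|+|v'|)$. The difference $\epsilon'-\epsilon$ contributes $O(\epsilon)$, because $v_-\gtrsim\sqrt\epsilon$. With $\chi=\varphi+b/2$, the remaining term is

$$
\frac{\epsilon}{2\pi^2}\int\frac{d\chi}{2\cos(b/2)|\cos\chi|},
$$

taken over $|\cos\chi|>|\sin(b/2)|$ and $\sqrt\epsilon\lesssim|\cos\chi|\lesssim\epsilon/|a|+|b|$.

For $|b|\ge1$ the domain has length $O(\cos(b/2))$, and the result is $O(\epsilon)$. For $|b|<1$ we use $1/\cos(b/2)=1+O(b^2)$, and the four zeros-adjacent intervals of $\cos\chi$ give the stated logarithm. That logarithm is bounded unless $q$ is close to $M_i$, which happens for at most one $i$.

(iii), (iv) Put $\varrho=\eta'-\eta(k+M_i)$. Differentiating (3) gives

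$$
\eta+\eta'=4s^2+\varrho,\qquad|\varrho|\lesssim|bs|+|a|(|s|+|v|+|a|+|b|).\tag{13}
$$

Hence $|\eta|,|\eta'|\le\epsilon$ implies $|s|\lesssim\sqrt\epsilon+\sqrt\Delta R$.

In case (iv) this yields $|\varrho|\lesssim\epsilon/R$. A point counted by $A_q(\epsilon)$ is therefore either counted by $A_M(\epsilon+C\epsilon/R)$ or satisfies $|\eta(k+M_i)|\lesssim\epsilon/R$. Now use (i) and (5).

In case (iii), Eq. (5) settles $\epsilon\ge R^{-7}$. For smaller $\epsilon$ we have $|s|\lesssim\sqrt\epsilon R$, and there are two ranges of $v$.

- If $|v|<\sqrt\epsilon R^3$, use $s$ and $s+v$ as coordinates. Both are $O(\sqrt\epsilon R^3)$ and their product is at most $\epsilon/2$ in modulus, so the measure is $O(\epsilon\ln R)$.
- If $|v|\ge\sqrt\epsilon R^3$, then $|s|\le\epsilon/|v|$. The part with $|v|>R^{-3}$ has measure $O(\epsilon\ln R)$. On the rest, (13) gives $|\eta+\eta'|\lesssim\epsilon/R^2$, so it is not in the set. ∎

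We also need the parts of the Fermi lines on which nesting is almost exact. Put $E=2\theta v$, and define a strip and a window:

$$
\mathcal G_i=\{\sqrt\Delta R^4\le|v|\le R^{-4},\ |E|\le\Lambda(1-1/R)\},\qquad B_i=\{|\theta|\le\Delta R^2,\ |\varphi|\le\sqrt\Delta R^2\}.
$$

The strip is invariant under $k\to k+M_i$, and $E$ is uniformly distributed on it. For $k\in\mathcal G_i$ and $p\in B_i$, substitution in (3) and integration give

$$
\begin{gathered}
\eta(k+p)=E+O(\Delta/R^2),\qquad\eta(k+M_i+p)=-E+O(\Delta/R^2),\\
|\mathcal G_i|=\frac{\Lambda}{\pi^2}\,[L-16\ln R+O(1)].
\end{gathered}\tag{14}
$$

The sets $\mathcal G_i+B_i$ lie in $\{|\eta|\le\Lambda\}$. They are disjoint, since $s_i$ is the smallest of the three factors in (3) on $\mathcal G_i+B_i$.

### C. Dependence on the pair momentum

Call an upper-band mode *low* if $|\eta|\le\Lambda$. All other modes, including the lower band, are *high*. Give a high mode $\alpha$ the weight $w_\alpha$ equal to the modulus of its eigenvalue of $T-h$, and give a low mode weight zero. For high upper-band modes, $w=|\xi-\delta|$ is comparable to $|\eta|$.

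Divide the ordered pairs of modes into three classes:

1. pairs that involve the lower band, pairs of one low and one high mode, and high upper-band pairs with $\eta\eta'<0$;
2. high upper-band pairs with $\eta\eta'>0$;
3. pairs of two low modes.

For a set $\mathcal P$ of pairs outside class 3, let $\chi_{\mathcal P}(q)$ be the integral of $1/(w_\alpha+w_\beta)$ over its pairs with momentum transfer $q$. We use the shells $\epsilon_j/2<|\eta|\le\epsilon_j$, where $\epsilon_j=2^j\Lambda$ and $1\le j\lesssim L$.

**Lemma 2.**

$$
\chi_1(q)\le\begin{cases}\dfrac1{4\pi^2}\ln^2\dfrac8\Lambda+CL^{2/3}\ln L,&q\in\mathcal N,\\[2mm] \dfrac{L^2-L^{4/3}}{4\pi^2}+CL,&q\notin\mathcal N.\end{cases}
$$

*Proof.* Pairs involving the lower band contribute $O(1)$.

Low–high pairs contribute $O(L)$ for every $q$, by (5). For $q\in\mathcal N$, take the high mode in shell $j\ge2$. Then $|\eta+\eta'|>\epsilon_j/4$, so Lemma 1(iii) and (5) bound the contribution by $C\min(\ln R,2^{-j}L)$. For $j=1$, either $|\eta+\eta'|>\epsilon_1/R$ or the low mode is within $2\Lambda/R$ of the cutoff. This contributes $O(\ln R)$. The sum over $j$ is $O(\ln R\ln L)$.

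For high pairs of opposite sign, $\delta$ cancels from the sum of weights, and $1/(w+w')=1/(|\eta|+|\eta'|)+O(1)$. Their contribution is at most

$$
\int_{2\Lambda}^1\frac{A_q(\epsilon)-A_q(2\Lambda)}{\epsilon^2}\,d\epsilon+O(1).\tag{15}
$$

Let $q\notin\mathcal N$. For $\epsilon\le\Delta\sqrt R$, Lemma 1(ii) gives

$$
A_q(\epsilon)\le\frac{\epsilon}{2\pi^2}\ln\frac1{\epsilon R}+C\epsilon.
$$

Using the second bound of Lemma 1(ii) for larger $\epsilon$, we find that (15) is at most $(L^2-\ln^2R)/4\pi^2+O(L)$.

Let $q\in\mathcal N$. Equation (14) gives $A_q(2\Lambda)\ge A_M(2\Lambda)-C\Delta\ln R$. Use Lemma 1(i), (ii) below $\Delta R^4$ and Lemma 1(iv) above it. Then (15) exceeds its value at $q=M_i$ by at most $O(\ln R)$. By Lemma 1(i), that value is $\ln^2(8/\Lambda)/4\pi^2+O(1)$. ∎

### D. Lower bound for an arbitrary field

Let $\Gamma_0$ be the Fermi sea and $X=\Gamma-\Gamma_0$. Its $2\times2$ spin blocks are $X_{\alpha\beta}$, with Hilbert–Schmidt norm $|X_{\alpha\beta}|$. Since $V$ is traceless in spin, $\operatorname{Tr}V\Gamma_0=0$. Thus

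$$
\Omega[m]-\Omega_N=\frac{2\|m\|^2}u+\min_\Gamma\left[\mathcal K_{\rm low}+\mathcal K_{\rm high}+\operatorname{Tr}VX\right].
$$

Here $\mathcal K_{\rm low}+\mathcal K_{\rm high}=\operatorname{Tr}(T-h)X$, and each mode contributes a nonnegative term.

From $\Gamma^2\le\Gamma$ we obtain the standard inequality $\sum_\beta|X_{\alpha\beta}|^2\le|\operatorname{tr}X_{\alpha\alpha}|$, used for Fermi seas in Refs. [15,16]. Consequently,

$$
\mathcal K_{\rm high}\ge\mathcal X_1+\mathcal X_2,\qquad\mathcal X_{\mathcal P}=\tfrac12\sum_{\mathcal P}(w_\alpha+w_\beta)|X_{\alpha\beta}|^2 .\tag{16}
$$

Bloch states have equal weight on the two sublattices, so $|V_{\alpha\beta}|^2\le2|\hat m(q)|^2$. Let $\operatorname{Tr}_{\mathcal P}$ keep only the pairs in $\mathcal P$. Completing the square gives, for every $\gamma>0$,

$$
|\operatorname{Tr}_{\mathcal P}VX|\le\gamma\,\mathcal X_{\mathcal P}+\gamma^{-1}\sum_q|\hat m(q)|^2\chi_{\mathcal P}(q).\tag{17}
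$$

This is sharp enough for class 1 but not for class 2, since $\chi_2(0)$ is of order $L^2$. For class 2 we combine kinetic energy with the Pauli principle, in the spirit of Ref. [16]. The point is that a site with a given $|m_x|$ couples effectively to only $O(\ln L)$ shells.

**Lemma 3.**

$$
|\operatorname{Tr}_2VX|\le L^{-2}\mathcal K_{\rm high}+\tfrac12\mathcal X_2+C\ln L\left(L^{2/3}\|m\|^2+L\|m_{\rm far}\|^2\right).
$$

*Proof.* Rescale a fixed smooth even bump function to obtain a Fourier multiplier $0\le\Phi\le1$ that equals $1$ on $\mathcal N$ and vanishes outside $\mathcal N^*$. Its convolution kernel has uniformly bounded $\ell^1$ norm. Hence $\Phi$ is uniformly bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$.

Split $m=\Phi m+(1-\Phi)m$, and note that $\|(1-\Phi)m\|\le\|m_{\rm far}\|$. We treat both terms as $Ff$, with

$$
(F,f,\kappa)=(\Phi,m,\ln R)\quad\text{or}\quad(1,(1-\Phi)m,L).
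$$

For $q$ in the support of $F$, the same-sign pairs with $|\eta|,|\eta'|\le\epsilon_j$ have measure $O(\kappa\epsilon_j)$. In the second case this is (5). In the first it follows from Lemma 1(iii) and (5), because $|\eta|\le|\eta+\eta'|$ for such pairs.

Let $Y$ be the compression of $\pm X$ to the upper-band modes with $\pm\eta>\Lambda$, treating the two signs separately. Then $0\le Y\le1$. Put $n=\lceil4\log_2L\rceil$.

Pairs whose shell indices differ by more than $n$ have $\chi_{\mathcal P}\lesssim L^22^{-n}\le1$. We apply (17) to them with $\gamma=\frac14$.

The remaining pairs make up $\sum_jY_j$, where

$$
Y_j=P_jYP_j-P_j'YP_j'.
$$

Here $P_j$ projects on shells $j-n,\dots,j$, and $P'_j$ on shells $j-n,\dots,j-1$. For each $j$, split $f=f_j^<+f_j^0+f_j^>$ according to whether $|f_x|$ is below $4^{-n}\epsilon_j$, between the two thresholds, or above $2^n\epsilon_j$.

*Small values.* The trace norm of $Y_j$ is at most $2\operatorname{Tr}P_jY$. The total contribution is therefore at most

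$$
C4^{-n}\sum_j\epsilon_j\operatorname{Tr}P_jY\lesssim2^{-n}\mathcal K_{\rm high}.
$$

*Large values.* Since $0\le Y\le1$, the on-site blocks obey $|Y_j(x,x)|\lesssim\epsilon_jL$ by (5). The total contribution is at most

$$
CL\sum_j\epsilon_j\langle|f_j^>|\rangle\lesssim2^{-n}L\|f\|^2 .
$$

*Intermediate values.* The pairs in $Y_j$ have $w+w'\gtrsim\epsilon_j$, and hence $\chi_{\mathcal P}\lesssim\kappa$ on the support of $F$. Apply (17) to $Ff_j^0$ with $\gamma=\frac14$. Each site is intermediate for at most $3n+1$ values of $j$, so $\sum_j\|f_j^0\|^2\le(3n+1)\|f\|^2$.

The sets of pairs used in (17) are disjoint. Each of the two fields thus contributes at most $CL^{-4}\mathcal K_{\rm high}+\frac14\mathcal X_2+Cn\kappa\|f\|^2$. ∎

The low modes cannot be treated quadratically. We use coherent states, as in the semiclassical bounds of Ref. [17]. Define

$$
G(z)=2\int_0^K\left[\max(\sqrt{y^2+z},|\lambda|)-\max(y,|\lambda|)\right]dy .
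$$

**Lemma 4.**

$$
\mathcal K_{\rm low}+\operatorname{Tr}_3VX\ge-\mathcal E\sum_i\big\langle G(|\Psi_i|^2/\Delta^2)\big\rangle-C\Delta L\|m_{\rm far}\|-C\Delta L^{5/6}(\Delta+\|m\|).
$$

*Proof.* The low modes have measure $O(\Delta L)$, and the operator norm of $X$ is at most $1$. Hence

$$
\sum_{\text{class }3}|X_{\alpha\beta}|^2\lesssim\Delta L .\tag{18}
$$

By the Cauchy–Schwarz inequality, $m_{\rm far}$ contributes $O(\Delta L\|m_{\rm far}\|)$.

Fix $i$, and let $n_B$ be the number of allowed momenta in $B_i$. For $k\in\mathcal G_i$ and a cell $r$, form the upper-band wave packet

$$
|k,r\rangle=n_B^{-1/2}\sum_{p\in B_i}e^{-ip\cdot r}|k+p\rangle .
$$

For $v>0$, let $\Gamma(k,r)$ be the compression of $\Gamma$ to the orthonormal pair $|k,r\rangle$, $|k+M_i,r\rangle$, including spin. It is a $4\times4$ matrix between $0$ and $1$. With $x_-=\max(-x,0)$, set

$$
\mathsf h=\begin{pmatrix}E-\delta&\Psi_i(r)\cdot\boldsymbol\sigma\\ \Psi_i(r)\cdot\boldsymbol\sigma&-E-\delta\end{pmatrix},
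$$

$$
I_i=\int_{\mathcal G_i,\,v>0}\big\langle\operatorname{tr}\mathsf h\,\Gamma(k,r)+2(E-\delta)_-+2(-E-\delta)_-\big\rangle_r .
$$

The eigenvalues of $\mathsf h$ are $-\delta\pm\sqrt{E^2+|\Psi_i|^2}$, each twice. The expression being averaged is therefore at least

$$
-2\left[\max(\sqrt{E^2+|\Psi_i|^2},|\delta|)-\max(|E|,|\delta|)\right].
$$

By (14), $E$ has density at most $L/4\pi^2$ on this half of the strip. Thus

$$
I_i\ge-\mathcal E\big\langle G(|\Psi_i|^2/\Delta^2)\big\rangle.\tag{19}
$$

It remains to compare $\sum_iI_i$ with the true energy. Averaging over $r$ produces the weights

$$
\omega_i(k,q)=n_B^{-1}\,\#\{p\in B_i:\ p+q\in B_i,\ k-p\in\mathcal G_i\}.
$$

By (14), the diagonal part of $I_i$ is

$$
\int\omega_i(k,0)(\xi-\delta)\operatorname{tr}X_{kk}+O(\Delta^2).
$$

The weights are at most $1$ and have disjoint supports among the low modes. The sum over $i$ is therefore at most $\mathcal K_{\rm low}+O(\Delta^2)$.

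The off-diagonal part of $I_i$ is

$$
\sum_{M_i+q\in\mathcal N_i}\int\omega_i(k,q)\operatorname{tr}\big[\hat\Psi_i(q)\cdot\boldsymbol\sigma\,X_{k,k+M_i+q}\big].\tag{20}
$$

The true contribution of $\mathcal N_i$ to $\operatorname{Tr}_3VX$ differs from (20) in two ways.

First, it contains $V_{k+M_i+q,k}$ in place of $\hat\Psi_i(q)\cdot\boldsymbol\sigma$. On the support of $\omega_i$, Eq. (2) shows that both Bloch vectors are $(1,-1)/\sqrt2+O(\sqrt\Delta)$. The difference is thus $O(\sqrt\Delta\,|\hat m(M_i+q)|)$.

Second, it contains in place of $\omega_i$ the indicator $J$ that both modes are low. We have $0\le\omega_i\le J$ and $\int\omega_i=|\mathcal G_i|[1-O(1/R)]$. Lemma 1(ii), applied to opposite signs, and Lemma 1(iii), applied to equal signs, give

$$
\int J\le\Lambda L/\pi^2+O(\Delta\ln R).
$$

By (14), it follows that $\int(J-\omega_i)^2\lesssim\Delta\ln R$.

The Cauchy–Schwarz inequality and (18) now bound the total difference by

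$$
C\|m\|(\Delta\ln R)^{1/2}(\Delta L)^{1/2}=C\Delta L^{5/6}\|m\|.
$$

Together with (19), this proves the lemma. ∎

We now collect the estimates. Use (16), apply (17) to class 1 with $\gamma=1-L^{-2}$, and add Lemmas 3 and 4. The terms $\mathcal K_{\rm high}$ and $\mathcal X$ are then all accounted for.

Since $2/u=L^2/4\pi^2$ and $\ln(8/\Lambda)=L-\ln2K$, Lemma 2 leaves the coefficient

$$
\frac{L}{2\pi^2}\ln2K-O(L^{2/3}\ln L)
$$

for $|\hat m(q)|^2$ with $q\in\mathcal N$. Outside $\mathcal N$ the coefficient is of order $L^{4/3}$. This absorbs the errors containing $m_{\rm far}$, at an additional cost $O(\Delta^2L^{2/3})$.

Put $W_K(z)=z\ln2K-G(z)$. Using (8), we obtain, for **every** field $m$,

$$
\frac{\Omega[m]-\Omega_N}{\mathcal E}\ge\sum_i\Big\langle W_K\Big(\frac{|\Psi_i|^2}{\Delta^2}\Big)\Big\rangle+\ln(2K)\frac{\|m^\perp\|^2}{\Delta^2}-CL^{-1/6}\Big(1+\frac{\|m\|^2}{\Delta^2}\Big).\tag{21}
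$$

### E. Trial state and proof of the theorem

Take $m=\Delta\sum_i\nu_i\hat{\mathbf n}_i$, with any three unit vectors $\hat{\mathbf n}_i$ in the pairing plane. Consider first $h=1$.

For $k$ in $\mathcal T=\{\eta<0\}$ we have $|s_i|<|v_i|$. By (4), the three points $k+M_i$ lie outside $\mathcal T$. The quadruples $\{k,k+M_1,k+M_2,k+M_3\}$ are therefore disjoint. Put

$$
d_i=\eta(k+M_i)-\eta(k)=4|s_iv_i|\ge4s_i^2 .
$$

Let $\beta(d)\le\min(1,\Delta/d)$ be the positive root of $\Delta\beta^2+d\beta=\Delta$, and write $\beta_i=\beta(d_i)$. By (2), the matrix element $\langle k+M_i|\nu_i|k\rangle=f_ie^{i\alpha_i}$ has modulus $f_i=1-O(s_i^2)$.

Fill the lower band. For each $k\in\mathcal T$, also fill the two-dimensional range of the isometry

$$
\Big(1+\sum_i\beta_i^2\Big)^{-1/2}\Big[|k\rangle\otimes1-\sum_i\beta_ie^{i\alpha_i}|k+M_i\rangle\otimes\hat{\mathbf n}_i\cdot\boldsymbol\sigma\Big].
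$$

This state has the particle number of the Fermi sea.

In its energy, replacing $\xi$ by $\eta$ costs $O(\beta_i^2d_i^2)=O(\Delta^2)$ for each $k$. Replacing $f_i$ by $1$ costs $O(\Delta\beta_is_i^2)=O(\Delta^2)$. Matrix elements between $k+M_i$ and $k+M_j$ contribute $O(\Delta\beta_i\beta_j)$. Since $2\Delta\beta-d\beta^2=\Delta\beta(1+\beta^2)$, the fermionic energy relative to the sea is

$$
-2\Delta\sum_i\int_{\mathcal T}\beta_i+O\Big(\Delta^2+\Delta\sum_{i\ne j}\int_{\mathcal T}\beta_i\beta_j\Big).
$$

For $i\neq j$, the angles $\theta_i,\theta_j$ are independent coordinates, and $\beta_i\le\min(1,\Delta/4s_i^2)$. Hence

$$
\int_{\mathcal T}\beta_i\beta_j=O(\Delta).\tag{22}
$$

The substitution $d=\Delta(1/\beta-\beta)$ shows that $\beta(d)-(\Delta/d)\mathbf 1_{d>\Delta}$ has integral $\Delta/2$ over $d>0$. This function is $O(\min(1,\Delta^3/d^3))$. Lemma 1(i) then gives

$$
2\Delta\int_{\mathcal T}\beta_i=\Delta\int\beta\,dA_M=\frac{\Delta^2}{4\pi^2}(L^2+L)+O(\Delta^2).
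$$

Each wave costs $2\Delta^2/u=\Delta^2L^2/4\pi^2$ in (6), so its net contribution is $-\mathcal E/2+O(\Delta^2)$.

At $h=1+\delta$, the normal state gains an additional $3\mathcal E[\lambda^2+o(1)]$ over any state with the particle number of the $h=1$ sea, by (5). Comparing with both the trial state and $m=0$ gives the upper bound in (9). Keeping only the first wave at $\lambda=0$ gives the last assertion of (c).

For the lower bound, note that $W_K(0)=0$ and

$$
W_K'(z)=\ln\ell(z)-\ln\frac{1+\sqrt{1+z/K^2}}2,\qquad
\ell(z)=\begin{cases}|\lambda|+\sqrt{\lambda^2-z},&z\le\lambda^2,\\ \sqrt z,&z\ge\lambda^2.\end{cases}
$$

As $K\to\infty$, $W_K$ converges locally uniformly to $W(z)=\int_0^z\ln\ell$. This function is strictly concave below $\lambda^2$ and strictly convex above it. It is increasing if $|\lambda|\ge1$, and $W(1)=\lambda^2-\frac12$ if $|\lambda|\le1$.

Hence $\min W=-(\frac12-\lambda^2)_+$. The minimizer is $z_0=1$ for $\lambda^2<\frac12$ and $z_0=0$ for $\lambda^2>\frac12$. In both cases it is unique, and nondegenerate as a function of $\sqrt z$.

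Moreover, $W_K'\ge2$ for $z\ge\max(100,\lambda^2)$, uniformly in $K$. It follows that, for all $z\geq0$,

$$
W_K(z)\ge-(\tfrac12-\lambda^2)_++c_\lambda(\sqrt z-\sqrt{z_0})^2-o_K(1).\tag{23}
$$

Here $o_K(1)\to0$ as $K\to\infty$. The constant $c_\lambda$ is independent of $K$, and is positive if $\lambda^2\neq\frac12$ (we set $c_\lambda=0$ otherwise). We also have $W_K(z)\ge z-C$, which absorbs the term $L^{-1/6}\|m\|^2/\Delta^2$ in (21).

Insert (23) in (21), let $u\to0$, and then let $K\to\infty$. This proves (a). For a field within $o(\mathcal E)$ of the minimum, the remaining nonnegative terms must tend to zero, which proves (b).

Finally, each $\mathcal N_i$ is symmetric under $q\to-q$. A field containing only $\pm Q$ therefore has at least two vanishing envelopes. Since $W_K(0)=0$, this proves (c). ∎

### F. Hartree and Fock terms

**Corollary.** *Let $h=1+u/8+\lambda\Delta$, and minimize the expectation of (1) over all quasi-free states. Measure the energy from the Fermi sea at level $h-u/8$. Then (a) and (b) hold, with $D,\psi_i$ replaced by $m,\Psi_i$. Here $m_x=-uS_x$, and $S_x$ is the spin density after the particle–hole transformation.*

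*Proof.* Let $n_x$ and $\alpha_x$ be the density and the on-site anomalous average in the transformed variables. By Wick's theorem, the interaction per site is

$$
u\left[(n_x-1)^2/4-|S_x|^2+|\alpha_x|^2\right].
$$

Expanding about $n_x=5/4$ gives the energy, up to a constant, as

$$
\operatorname{Tr}(T-h+u/8)\Gamma-2u\|S\|^2+\frac u2\|n-\tfrac54\|^2+2u\|\alpha\|^2 .
$$

The second term equals $\min_m[2\|m\|^2/u+\operatorname{Tr}V\Gamma]$, attained at $m=-uS$. The last two terms are nonnegative. The lower bound (21) therefore applies at the field $h-u/8$.

In the trial state $\alpha=0$. Its blocks between $k$ and $k+M_i$ are traceless in spin, so (22) gives $n_x-\frac54=O(\Delta)$. In the Fermi sea, $n_x-\frac54=O(\Delta L)$. For both states the last two terms are $O(\Delta^2)=o(\mathcal E)$, so the upper bounds are unchanged. ∎

The component $m^3$ describes a charge density wave, which pseudospin symmetry makes degenerate with pairing. The trial state has polarization $1/4$, so the case $\lambda=0$ also describes the ground states at that fixed polarization. Equivalently, it describes the unrestricted Hartree–Fock ground states of the repulsive model at filling $5/8$.

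## IV. Summary

We have determined the weak-coupling mean-field ground state of the reentrant phase without an ansatz. Order of size $\Delta=16t\exp(-2\pi\sqrt{2t/|U|})$ exists for $|h-t|<\Delta/\sqrt2$. It consists of three waves of equal, asymptotically constant amplitude, and comes with a polarization plateau at $1/4$. At $h=t$, its condensation energy per cell is asymptotically $3\Delta^2\ln(16t/\Delta)/4\pi^2t$, three times that of the best FF or LO state.

The result has three limits. The relative phases of the waves do not enter at this order, so we do not choose between the chiral and uniaxial triple-Q states of Refs. [5–7]. Outside the window, at fixed $\lambda$, we show that the order is $o(\Delta)$, not that it vanishes. Finally, these are theorems about mean-field theory. Beyond it, a renormalization-group analysis of the equivalent repulsive model finds a competing $d$-wave instability [18].
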